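\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the many-particle limit for two species with Newtonian interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two species of particles on the line, with Newtonian repulsion within each species and Newtonian attraction between them. Di Francesco, Esposito and Schmidtchen proved that this system approximates the corresponding pair of continuity equations, by an argument built on a classification of collisions. We derive their theorem from one elementary inequality for the sign function, used twice. Comparing a configuration with its shift by one label gives the $L^m$ estimates for all $m\in[1,+\infty]$. Comparing two solutions gives convergence and uniqueness. The proof needs neither a study of collisions nor a prior theory of the limit system. It also yields convergence of the whole sequence, with an explicit rate in each $p$-Wasserstein distance.
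\end{abstract}

\keywords{Newtonian interactions, two-species systems, deterministic particle approximation, quantile functions}
\subjclass[2020]{Primary: 35Q70. Secondary: 35F55, 34A60, 82C22}

\maketitle

\section{Introduction}

When particles interact through a smooth potential, their mean-field limit follows from a stability estimate in a transport distance, as in the work of Dobrushin \cite{Dob}. The empirical measures solve the limit equation, so their convergence is a case of continuous dependence on the data. A Wasserstein stability theory for two interacting species was developed in \cite{DFF}, for potentials that are convex up to a quadratic term.

The repulsive Newtonian potential $-|x|$ is outside this class. On the line, however, its energy is linear in the quantile function. Bonaschi, Carrillo, Di Francesco and Peletier \cite{BCDP} used this fact to prove the particle limit for one species. Carrillo, Di Francesco, Esposito, Fagioli and Schmidtchen \cite{CDEFS} then treated the system
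\begin{equation}\label{eq:pde}
\partial_t\rho+\partial_x(\rho v)=0,\qquad
\partial_t\eta-\partial_x(\eta v)=0,\qquad
v=\sign*(\rho-\eta)
\end{equation}
as a convex gradient flow of quantile functions, and obtained $L^m$ bounds for $m>1$ through a minimising movement scheme.

\bigskip
The particle counterpart of \eqref{eq:pde}, with $N$ particles of mass $1/N$ in each species and $\sign(0)=0$, is
\begin{equation}\label{eq:ode}
\begin{cases}
\displaystyle \dot x_i=\frac1N\sum_{l=1}^N\sign(x_i-x_l)-\frac1N\sum_{j=1}^N\sign(x_i-y_j),\\[1em]
\displaystyle \dot y_j=\frac1N\sum_{l=1}^N\sign(y_j-y_l)-\frac1N\sum_{i=1}^N\sign(y_j-x_i).
\end{cases}
\end{equation}
Di Francesco, Esposito and Schmidtchen \cite[Theorem 5.1]{DFES} proved that \eqref{eq:ode} approximates \eqref{eq:pde} for compactly supported initial densities in $L^m(\R)$, $1\le m\le+\infty$. Along a subsequence, the empirical measures converge in Wasserstein distance and the piecewise constant densities converge weakly in $L^m_{loc}$. Theirs is the only earlier proof we know. It studies the sub-differential of the discrete energy at overlapping configurations, classifies the collisions and bounds their number. It then estimates the densities between collision times, passes to the limit by compactness, and takes uniqueness from \cite{CDEFS,AGS}.

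\bigskip
Here we prove the same theorem without these steps. We keep the labels of the particles fixed, so that self-repulsion becomes a constant drift and the only nonlinear term is the monotone graph $\Sign(x_i-y_j)$. We then apply one inequality for this graph, Lemma \ref{lem:key}, in two ways.
\begin{itemize}
\item We compare $(x_i,y_j)$ with $(x_{i+1},y_{j+1})$. This shows that the total amount by which the gaps fall short of a given length cannot grow. Order preservation, equi-integrability and all the $L^m$ bounds follow at once.
\item We compare two solutions. This shows that the particle solutions form a Cauchy sequence and that \eqref{eq:pde} has at most one weak solution.
\end{itemize}
No result of \cite{DFES} or \cite{CDEFS} is assumed. Besides elementary analysis, we use only the textbook facts recalled in Section \ref{sec:prelim}.

Several ingredients have precedents. The quantile formulation and the linear form of the self-interaction come from \cite{BCDP,CDEFS}, and \cite{CDEFS} contains the $L^2$ contraction for the continuum flow. The discrete drift and its comparison with the continuum drift appear, for one species, in \cite[Theorem 4.1]{BCDP}. Dropping the ordering constraint and proving afterwards that order is preserved is the strategy of Duong, Stein, Beinert, Hertrich and Steidl \cite{DSBHS}, who consider one species attracted by a fixed measure. Lemma \ref{lem:key} is the usual computation behind complete accretivity in the sense of B\'enilan and Crandall \cite{BC}; compare \cite{AMRT} for nonlocal $p$-Laplacians. Wasserstein stability of every order is known for monotone solutions of scalar conservation laws \cite{BBL} and of strictly hyperbolic diagonal systems \cite{JR}. Finally, bounding a derivative by comparison with a translate is classical for conservation laws. Our main new step is to carry out this comparison on the labels of both species together, in Proposition \ref{prop:gaps}.

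\medskip
The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notion of solution and proves the basic inequality.
\item Section \ref{sec:discrete} constructs the particle dynamics.
\item Section \ref{sec:properties} proves the estimate on the gaps.
\item Section \ref{sec:limit} contains the passage to the limit. The main result is Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $\mP_p(\R)$ be the space of probability measures with finite $p$-th moment, endowed with the Wasserstein distance $W_p$. We write $\mP_2^a(\R)$ for the absolutely continuous elements of $\mP_2(\R)$, which we identify with their densities. Set $I=(0,1)$. The distribution function and the quantile function of a probability measure $\mu$ are
\[
F_\mu(x)=\mu((-\infty,x]),\qquad X_\mu(s)=\inf\{x:F_\mu(x)>s\},\quad s\in I.
\]
We use the following standard facts, see \cite[Chapter 2]{San}. The law of $X_\mu$ under Lebesgue measure on $I$ is $\mu$, and every non-decreasing function on $I$ agrees a.e.\ with the quantile function of its law. If $\mu$ has no atoms, then $F_\mu(X_\mu(s))=s$. Moreover,
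\[
W_p(\mu,\nu)=\|X_\mu-X_\nu\|_{L^p(I)},\qquad W_1(\mu,\nu)=\|F_\mu-F_\nu\|_{L^1(\R)}.
\]
We also use the Dunford--Pettis theorem: a tight and equi-integrable family of probability densities is relatively weakly compact in $L^1(\R)$.

Let $\rho,\eta\in\mP_2^a(\R)$ have quantile functions $X,Y$, and let $v=\sign*(\rho-\eta)=2(F_\rho-F_\eta)$. Since $\rho\otimes\eta$ gives no mass to the diagonal,
\begin{equation}\label{eq:diag}
X(s)\ne Y(r)\qquad\text{for a.e. }(s,r)\in I^2.
\end{equation}
With $a(s):=2s-1$, the facts above also give
\begin{equation}\label{eq:velocity}
v(X(s))=a(s)-\int_I\sign(X(s)-Y(r))\,dr,\qquad
-v(Y(r))=a(r)+\int_I\sign(X(s)-Y(r))\,ds.
\end{equation}

The notion of solution is that of \cite[Definition 2.1]{DFES}.

\begin{defn}\label{def:weak}
A weak measure solution of \eqref{eq:pde} with datum $(\rho_0,\eta_0)\in\mP_2^a(\R)^2$ is an absolutely continuous curve $(\rho,\eta):[0,+\infty)\to\mP_2^a(\R)^2$ such that, for all $\varphi\in C^1_c([0,+\infty)\times\R)$,
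\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^\infty\!\!\int_\R(\varphi_t+v\varphi_x)\rho\,dx\,dt+\int_\R\varphi(0,x)\rho_0\,dx&=0,\\
\int_0^\infty\!\!\int_\R(\varphi_t-v\varphi_x)\eta\,dx\,dt+\int_\R\varphi(0,x)\eta_0\,dx&=0.
\end{aligned}
\end{equation}
\end{defn}

By continuity in time, such a curve starts from $(\rho_0,\eta_0)$. Now put $\Sign(u)=\{\sign(u)\}$ for $u\neq0$ and $\Sign(0)=[-1,1]$.

\begin{lem}\label{lem:key}
If $\psi:\R\to\R$ is non-decreasing, $\sigma\in\Sign(x-y)$ and $\sigma'\in\Sign(x'-y')$, then
\[
(\sigma-\sigma')\big(\psi(x-x')-\psi(y-y')\big)\ge0.
\]
\end{lem}

\begin{proof}
If $x-x'>y-y'$, then $x-y>x'-y'$, and both factors are non-negative. If $x-x'<y-y'$, both are non-positive. In the remaining case the second factor is zero.
\end{proof}

\section{The discrete gradient flow}\label{sec:discrete}

Let $\mC^N=\{x\in\R^N:x_1\le\dots\le x_N\}$, and let $\langle\cdot,\cdot\rangle$ be $1/N$ times the Euclidean product on $\R^{2N}$. For $z=(x,y)\in\mC^N\times\mC^N$ define
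\[
\mF(z)=-\frac1{2N^2}\sum_{i,l}|x_i-x_l|-\frac1{2N^2}\sum_{j,l}|y_j-y_l|+\frac1{N^2}\sum_{i,j}|x_i-y_j|,
\]
and set $\mF=+\infty$ elsewhere. In \cite{DFES}, a solution of \eqref{eq:ode} means a \emph{gradient flow} of $\mF$. This is a Lipschitz curve $z(t)$ in $\mC^N\times\mC^N$ such that, for a.e.\ $t\geq0$,
\begin{equation}\label{eq:gf}
\mF(z')-\mF(z(t))\ge\langle-\dot z(t),z'-z(t)\rangle\qquad\text{for all }z'\in\R^{2N}.
\end{equation}
Adding the inequalities for two gradient flows shows that their distance does not increase. Hence there is at most one for each initial datum.

We construct it from a system with no ordering constraint. Set $a_i=(2i-1-N)/N$ and consider
\begin{equation}\label{eq:P}
\dot x_i=a_i-\frac1N\sum_{j=1}^N\sigma_{ij},\qquad
\dot y_j=a_j+\frac1N\sum_{i=1}^N\sigma_{ij},\qquad
\sigma_{ij}\in\Sign(x_i-y_j).
\end{equation}
A solution is a Lipschitz curve that satisfies \eqref{eq:P} for a.e.\ $t\ge0$, with some measurable functions $\sigma_{ij}(t)$.

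\begin{lem}\label{lem:existence}
System \eqref{eq:P} has a solution for every initial datum. A solution that stays in $\mC^N\times\mC^N$ is a gradient flow of $\mF$.
\end{lem}

\begin{proof}
Replace $\sigma_{ij}$ by $\sigma^\varepsilon_{ij}=\tanh((x_i-y_j)/\varepsilon)$. The resulting smooth system has a global solution, with all speeds at most $2$. Along a sequence $\varepsilon\to0$, the trajectories converge locally uniformly and $\sigma_{ij}^\varepsilon\rightharpoonup\sigma_{ij}$ weakly-$*$ in $L^\infty(0,+\infty)$. The limit satisfies $|\sigma_{ij}|\le1$, and $\sigma_{ij}=\sign(x_i-y_j)$ a.e.\ on $\{t:x_i(t)\ne y_j(t)\}$. This gives a solution of \eqref{eq:P}.

On $\mC^N\times\mC^N$ we have
\[
\mF(z)=-\frac1N\sum_ia_i(x_i+y_i)+\frac1{N^2}\sum_{i,j}|x_i-y_j|.
\]
For $z'\in\mC^N\times\mC^N$, inequality \eqref{eq:gf} therefore follows from \eqref{eq:P} by summing
\[
|x_i'-y_j'|-|x_i-y_j|\ge\sigma_{ij}\big((x_i'-x_i)-(y_j'-y_j)\big).
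\]
For all other $z'$ its left-hand side is infinite.
\end{proof}

\section{Qualitative properties of the particle system}\label{sec:properties}

Let $N\geq2$. For $1\le i,j\le N-1$ denote the signed gaps by $g_i=x_{i+1}-x_i$ and $h_j=y_{j+1}-y_j$.

\begin{prop}\label{prop:gaps}
For every solution of \eqref{eq:P} and every $c\in\R$, the function
\[
D_c(t)=\sum_{i=1}^{N-1}(c-g_i(t))_++\sum_{j=1}^{N-1}(c-h_j(t))_+
\]
is non-increasing.
\end{prop}

\begin{proof}
Put $\theta_{ij}=\sigma_{i+1,j+1}-\sigma_{ij}$ for $1\le i,j\le N-1$. Subtracting consecutive equations in \eqref{eq:P} gives
\[
N\dot g_i=(2-\sigma_{i+1,1}+\sigma_{iN})-\sum_{j=1}^{N-1}\theta_{ij},\qquad
N\dot h_j=(2+\sigma_{1,j+1}-\sigma_{Nj})+\sum_{i=1}^{N-1}\theta_{ij}.
\]
Both expressions in parentheses are non-negative. The function $\psi=-\one_{(-\infty,c)}$ is non-positive and non-decreasing, and $\frac{d}{dt}(c-g)_+=\psi(g)\dot g$ a.e.\ for every Lipschitz function $g$. Hence, for a.e.\ $t$,
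\[
N\dot D_c=\sum_{i=1}^{N-1}\psi(g_i)N\dot g_i+\sum_{j=1}^{N-1}\psi(h_j)N\dot h_j
\le-\sum_{i,j=1}^{N-1}\theta_{ij}\big(\psi(g_i)-\psi(h_j)\big)\le0.
\]
The last step is Lemma \ref{lem:key}, with $(x,y)=(x_{i+1},y_{j+1})$ and $(x',y')=(x_i,y_j)$.
\end{proof}

\begin{cor}\label{cor:order}
If all gaps are at least $c>0$ at time zero, they are at least $c$ at all times. In this case the solution of \eqref{eq:P} is the unique gradient flow of $\mF$ with the given datum.
\end{cor}

\begin{proof}
Since $D_c(0)=0$, we have $D_c\equiv0$. Now apply Lemma \ref{lem:existence}.
\end{proof}

\begin{rem}
Although we do not need it, this solution also satisfies \eqref{eq:ode} literally for a.e.\ $t$. By strict ordering, the self-interaction sums in \eqref{eq:ode} equal $a_i$ and $a_j$. At a.e.\ time at which $x_i=y_j$, the velocities $N\dot x_i=2(i-j)-\sigma_{ij}$ and $N\dot y_j=2(j-i)+\sigma_{ij}$ agree. Thus $\sigma_{ij}$ is an even integer in $[-1,1]$, and so it is zero.
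\end{rem}

\section{The continuum system as a many-particle limit}\label{sec:limit}

Fix compactly supported $\rho_0,\eta_0\in\mP_2^a(\R)$, and let $L$ be the larger of the diameters of their supports. We atomise them as in \cite{DFES}:
\[
\bar x_0=\min\supp\rho_0,\qquad
\bar x_i=\sup\Big\{x:\int_{\bar x_{i-1}}^x\rho_0<\frac1N\Big\},\quad i=1,\dots,N,
\]
and similarly for $\bar y_0,\dots,\bar y_N$. Each of the $2N$ \emph{initial cells} $[\bar x_{i-1},\bar x_i]$ and $[\bar y_{i-1},\bar y_i]$ carries mass $1/N$ of its species. Let $\delta_N>0$ be the length of the shortest one.

Let $(x_i(t),y_i(t))_{i=1}^N$ be the gradient flow starting from $(\bar x_i,\bar y_i)_{i=1}^N$. By Corollary \ref{cor:order}, it solves \eqref{eq:P} and is strictly ordered. Define
\[
\rho^N(t)=\frac1N\sum_{i=1}^N\delta_{x_i(t)},\qquad
\tilde\rho^N(t)=\sum_{i=0}^{N-1}\frac{\one_{[x_i(t),x_{i+1}(t))}}{N(x_{i+1}(t)-x_i(t))},
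\]
and define $\eta^N,\tilde\eta^N$ in the same way. The endpoints $x_0(t),y_0(t)$ are not particles of the system, and \cite{DFES} does not specify their motion. We allow any continuous choice with
\begin{equation}\label{eq:first}
x_1(t)-x_0(t)\ge\delta_N,\qquad y_1(t)-y_0(t)\ge\delta_N.
\end{equation}
For example, the first cells may keep their initial lengths. Remark \ref{rem:first} shows that the choice implicit in \cite{DFES} is also allowed.

All the bounds on the densities come from the next estimate.

\begin{prop}\label{prop:density}
For $k>0$ let $\omega(k)=\int_\R[(\rho_0-k)_++(\eta_0-k)_+]\,dx$. Then, for all $N\ge2$ and $t\ge0$,
\begin{equation}\label{eq:level}
\int_\R\big[(\tilde\rho^N(t)-k)_++(\tilde\eta^N(t)-k)_+\big]\,dx\le3\,\omega(k).
\end{equation}
Consequently $\tilde\rho^N(t)$ and $\tilde\eta^N(t)$ are equi-integrable, uniformly in $N$ and $t$. If $\rho_0,\eta_0\in L^m(\R)$ with $1<m\le+\infty$, they are also uniformly bounded in $L^m(\R)$.
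\end{prop}

\begin{proof}
A cell of length $g$ contributes $(1/N-kg)_+=k(c-g)_+$ to the integral, where $c=1/(Nk)$. For an initial cell $J$ of the first species,
\[
\Big(\frac1N-k|J|\Big)_+=\Big(\int_J(\rho_0-k)\,dx\Big)_+\le\int_J(\rho_0-k)_+\,dx,
\]
and likewise for the second species. By Proposition \ref{prop:gaps}, the cells with $i\ge1$ thus contribute $kD_c(t)\le kD_c(0)\le\omega(k)$ in total. By \eqref{eq:first}, each of the two cells with $i=0$ contributes no more than the shortest initial cell, hence at most $\omega(k)$. This proves \eqref{eq:level}.

For every measurable set $A$ we get $\int_A\tilde\rho^N(t)\,dx\le k|A|+3\omega(k)$, and likewise for $\tilde\eta^N$. Since $\omega(k)\to0$ as $k\to+\infty$, this is equi-integrability. For $1<m<+\infty$, integrate \eqref{eq:level} in $k$, using $u^m=m(m-1)\int_0^\infty(u-k)_+k^{m-2}\,dk$ for $u\ge0$. The result is
\[
\|\tilde\rho^N(t)\|_{L^m}^m+\|\tilde\eta^N(t)\|_{L^m}^m\le3\big(\|\rho_0\|_{L^m}^m+\|\eta_0\|_{L^m}^m\big).
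\]
For $m=+\infty$, take $k=\max\{\|\rho_0\|_{L^\infty},\|\eta_0\|_{L^\infty}\}$, for which $\omega(k)=0$.
\end{proof}

In quantile variables, the particle system and the continuum system differ only in their drift.

\begin{defn}
Let $f\in L^\infty(I)$. A continuous curve $Z=(X,Y):[0,+\infty)\to L^1(I)^2$ is an \emph{$f$-flow} if there is a measurable $\sigma$, with $\sigma(t,s,r)\in\Sign(X(t,s)-Y(t,r))$ a.e., such that for every $t\ge0$ and a.e.\ $s,r\in I$
\begin{equation}\label{eq:flow}
\begin{aligned}
X(t,s)&=X(0,s)+\int_0^t\Big(f(s)-\int_I\sigma(\tau,s,r')\,dr'\Big)d\tau,\\
Y(t,r)&=Y(0,r)+\int_0^t\Big(f(r)+\int_I\sigma(\tau,s',r)\,ds'\Big)d\tau.
\end{aligned}
\end{equation}
\end{defn}

We always take the representatives given by the right-hand sides, which are Lipschitz in $t$. For pairs of functions we use the norm $\|(U,V)\|_p^p=\frac12\int_I(|U|^p+|V|^p)\,ds$.

\begin{lem}\label{lem:stability}
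Let $Z$ be an $f$-flow and $Z'$ an $f'$-flow, with $Z(0)-Z'(0)$ bounded. Then, for $1\le p<+\infty$ and $t\geq0$,
\[
\|Z(t)-Z'(t)\|_p\le\|Z(0)-Z'(0)\|_p+t\,\|f-f'\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
It suffices to treat $p>1$ and then let $p\downarrow1$. Put $(U,V)=Z-Z'$, $E=\|(U,V)\|_p^p$ and $\psi(u)=|u|^{p-1}\sign(u)$. By \eqref{eq:flow}, for a.e.\ $t$,
\[
\frac2p\dot E=\int_I(f-f')\big(\psi(U)+\psi(V)\big)\,ds-\iint_{I^2}(\sigma-\sigma')\big(\psi(U(s))-\psi(V(r))\big)\,ds\,dr.
\]
The double integral is non-negative by Lemma \ref{lem:key}. H\"older's inequality then gives $\dot E\le p\|f-f'\|_{L^\infty}E^{1-1/p}$. Hence $\frac d{dt}(E+\varepsilon)^{1/p}\le\|f-f'\|_{L^\infty}$ for every $\varepsilon>0$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:equivalence}
A curve $(\rho,\eta)$ in $\mP_2^a(\R)^2$ is a weak measure solution of \eqref{eq:pde}, with datum $(\rho(0),\eta(0))$, if and only if its quantile functions $(X,Y)$ form an $a$-flow, where $a(s)=2s-1$.
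\end{lem}

\begin{proof}
By \eqref{eq:diag} and \eqref{eq:velocity}, being an $a$-flow means that, for every $t$,
\begin{equation}\label{eq:char}
X(t)=X(0)+\int_0^tv(\tau,X(\tau))\,d\tau,\qquad Y(t)=Y(0)-\int_0^tv(\tau,Y(\tau))\,d\tau.
\end{equation}
If \eqref{eq:char} holds, the curve is Lipschitz in $W_2$ because $|v|\le2$. Integrating $\frac d{dt}\varphi(t,X(t,s))$ and $\frac d{dt}\varphi(t,Y(t,s))$ over $t$ and $s$ gives \eqref{eq:weak}.

Conversely, let $(\rho,\eta)$ be a weak measure solution and put $F(t,x)=F_{\rho(t)}(x)$. For every $t$, \eqref{eq:weak} gives $\rho(t)-\rho(0)=-\partial_x\int_0^tv\rho\,d\tau$ in distributions. The function $F(t,\cdot)-F(0,\cdot)+\int_0^tv\rho\,d\tau$ is therefore constant, and it is zero because it is integrable. Also, $F$ is continuous in $t$, since $\rho$ is continuous in $W_2$ and has no atoms. Applying the identity first at rational times, we conclude that for a.e.\ $x$ the function $F(\cdot,x)$ is locally absolutely continuous, with derivative $-v\rho$.

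Let $\beta\in C([0,1])$ and $B(u)=\int_0^u\beta$, so that $B(F(t,x))=\int_I\beta(s)\one_{\{X(t,s)\le x\}}\,ds$. By Fubini's theorem and the chain rule in $t$,
\begin{align*}
\int_I\beta(s)\big(X(t,s)-X(0,s)\big)\,ds&=\int_\R\big(B(F(0,x))-B(F(t,x))\big)\,dx\\
&=\int_0^t\!\!\int_\R\beta(F)\,v\rho\,dx\,d\tau
=\int_0^t\!\!\int_I\beta(s)\,v(\tau,X(\tau,s))\,ds\,d\tau.
\end{align*}
As $\beta$ is arbitrary, this is the first identity in \eqref{eq:char}. The same argument with $\eta$ and $-v$ gives the second.
\end{proof}

We can now state and prove the main theorem. As in \cite{DFES}, convergence in $C([0,+\infty);\mP_p(\R)^2)$ means uniform convergence on bounded time intervals, and weak convergence in $L^\infty$ means weak-$*$ convergence.

\begin{thm}\label{thm:main}
Let $m\in[1,+\infty]$ and let $\rho_0,\eta_0\in\mP_2^a(\R)\cap L^m(\R)$ have compact support. Then \eqref{eq:pde} has exactly one weak measure solution $(\rho,\eta)$ with datum $(\rho_0,\eta_0)$. As $N\to+\infty$, along the whole sequence:
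\begin{enumerate}
\item[(i)] $(\rho^N,\eta^N)\to(\rho,\eta)$ in $C([0,+\infty);\mP_p(\R)^2)$ for every $p\in[1,+\infty)$, and
\begin{equation}\label{eq:rate}
W_p(\rho^N(t),\rho(t))+W_p(\eta^N(t),\eta(t))\le\frac{2L}{N^{1/p}}+\frac{2t}N\qquad\text{for all }t\ge0;
\end{equation}
\item[(ii)] $(\tilde\rho^N,\tilde\eta^N)\rightharpoonup(\rho,\eta)$ weakly in $L^m(\R)^2$ at every time, and weakly in $L^m((0,T)\times\R)^2$ for every $T>0$. In particular, the convergence holds weakly in $L^m_{loc}([0,+\infty)\times\R)^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:equivalence} and Lemma \ref{lem:stability} with $f=f'=a$. We obtain the solution as the limit of the particles.

\smallskip
\textbf{Step 1: the empirical measures.} Let $I_i=[\frac{i-1}N,\frac iN)\cap I$. Let $X^N(t)$, $Y^N(t)$ and $a^N$ take the values $x_i(t)$, $y_i(t)$ and $a_i$ on $I_i$, and let $\sigma^N=\sigma_{ij}$ on $I_i\times I_j$. Then $Z^N=(X^N,Y^N)$ is the pair of quantile functions of $(\rho^N,\eta^N)$, and \eqref{eq:P} says that it is an $a^N$-flow. Since $a_i$ is the value of $a$ at the midpoint of $I_i$, we have $\|a^N-a\|_{L^\infty}\le1/N$.

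Let $Z_0=(X_{\rho_0},X_{\eta_0})$. For a.e.\ $s\in I_i$ we have $X_{\rho_0}(s)\in[\bar x_{i-1},\bar x_i]$, so
\[
\|X^N(0)-X_{\rho_0}\|_{L^p}^p\le\frac1N\sum_{i=1}^N(\bar x_i-\bar x_{i-1})^p\le\frac{L^p}N.
\]
The same holds for the second species, whence $\|Z^N(0)-Z_0\|_p\le LN^{-1/p}$. Lemma \ref{lem:stability} now gives
\[
\|Z^N(t)-Z^M(t)\|_p\le\frac L{N^{1/p}}+\frac tN+\frac L{M^{1/p}}+\frac tM.
\]
Thus $Z^N$ converges in $C([0,T];L^p(I)^2)$, for all finite $T$ and $p$, to a curve $Z=(X,Y)$ with $Z(0)=Z_0$. The limits $X(t),Y(t)$ are non-decreasing, so they are the quantile functions of their laws, which we call $\rho(t),\eta(t)$. Letting $M\to+\infty$ proves (i), because the left-hand side of \eqref{eq:rate} is at most $2\|Z^N(t)-Z(t)\|_p$.

\smallskip
\textbf{Step 2: the densities.} Fix $t$. The distribution functions of $\tilde\rho^N(t)$ and $\rho^N(t)$ differ by at most $1/N$. Hence $\tilde\rho^N(t)\to\rho(t)$ narrowly, and in particular the sequence is tight. It is equi-integrable by Proposition \ref{prop:density}. By the Dunford--Pettis theorem, $\rho(t)$ is absolutely continuous and $\tilde\rho^N(t)\rightharpoonup\rho(t)$ in $L^1(\R)$. If $m>1$, the uniform $L^m$ bound upgrades this to weak convergence in $L^m(\R)$.

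Let $m'$ be the conjugate exponent and $\phi\in L^{m'}((0,T)\times\R)$. Then $|\int_\R\tilde\rho^N(t)\phi(t)\,dx|\le C\|\phi(t)\|_{L^{m'}}$ with $C$ independent of $N$ and $t$. Dominated convergence in $t$ gives weak convergence on $(0,T)\times\R$. The same argument applies to $\tilde\eta^N$, and (ii) is proved.

\smallskip
\textbf{Step 3: the equation.} By Step 1, $X^N(t,s)-Y^N(t,r)\to X(t,s)-Y(t,r)$ in $L^1((0,T)\times I^2)$. By Step 2 and \eqref{eq:diag}, the limit is non-zero almost everywhere. Therefore $\sigma^N\to\sign(X(t,s)-Y(t,r))$ in measure, and also in $L^1((0,T)\times I^2)$ since $|\sigma^N|\le1$. Passing to the limit in \eqref{eq:flow} shows that $Z$ is an $a$-flow. By Lemma \ref{lem:equivalence}, $(\rho,\eta)$ is a weak measure solution with datum $(\rho_0,\eta_0)$.
\end{proof}

\begin{rem}\label{rem:first}
The $L^m$ computation in \cite[Proposition 5.2]{DFES} applies to the first cell the same evolution law as to the others. This amounts to letting $x_0$ start from $\bar x_0$ and solve the first equation of \eqref{eq:P} with $i=0$, without acting on the particles, and similarly for $y_0$. That choice satisfies \eqref{eq:first}. Indeed,
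\[
N(\dot x_1-\dot x_0)=2-\sum_{j=1}^N(\sigma_{1j}-\sigma_{0j}).
\]
If $0<x_1-x_0<\delta_N$, then by Corollary \ref{cor:order} at most one of $y_1,\dots,y_N$ lies in $[x_0,x_1]$. At most one term of the sum is then non-zero, and the right-hand side is non-negative. So $x_1-x_0$ never drops below $\delta_N$, and the same holds for $y_1-y_0$.
\end{rem}

\end{document}
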